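\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{newthm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\m}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}
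\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\title{Finite length for unramified $\GL_2$: restriction to subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite unramified extension of $\Q_p$, with $p\ge5$. An irreducible Galois representation cuts out a representation of $\GL_2(K)$ in the mod $p$ cohomology of a tower of Shimura curves, and this representation is known to have finite length. We determine all the subgroups of $\GL_2(K)$ over which its length remains finite: they are those whose closure in $\PGL_2(K)$ is cocompact and not discrete. In particular, the upper unipotent matrices and a single diagonal matrix suffice, and this also holds for ramified $K$. We make no genericity or multiplicity assumption.
\end{abstract}

\tableofcontents

\section{Introduction}
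\subsection{Main results}

Let $p$ be an odd prime, $F$ a totally real field, $v\mid p$ a place of $F$, and $K:=F_v$. Let $D$ be a quaternion algebra over $F$ which splits at $v$ and at exactly one real place, and write $X_V$ for the Shimura curve of level $V\subseteq(D\otimes_F\mathbb A_F^\infty)^\times$. Our coefficient field is $\F:=\overline{\F}_p$. Given a level $V^v$ away from $v$ and a continuous irreducible $\overline r\colon\Gal(\overline F/F)\to\GL_2(\F)$, the group $\GL_2(K)$ acts smoothly and admissibly on
\[
\pi(V^v):=\varinjlim_{V_v}\Hom_{\Gal(\overline F/F)}\bigl(\overline r,H^1_{\text{\'et}}(X_{V^vV_v}\times_F\overline F,\F)\bigr).
\]
We always assume that $\pi(V^v)\neq0$.

Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS4} proved that $\pi(V^v)$ has finite length when $K$ is unramified, $\overline r$ is generic and a multiplicity one hypothesis holds. Bertoletti removed the last hypothesis, first when $\overline r$ is semisimple at $v$ \cite[Theorem~1.1.1]{Ber1} and then in the non-semisimple case \cite{Ber2}. Recently Dotto, Le, Le Hung and Morra \cite{DLLM}, using work of Sorgdrager \cite{Sor} and Zhao \cite{Zha}, obtained finite length for all $K$ and $\overline r$ as above.

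These results concern the action of the whole of $\GL_2(K)$. By a theorem of Pa\v sk\=unas \cite{Pas} they imply finite length over a Borel subgroup. We take them as our starting point and ask how small the acting group can be made. We write $\lg_H$ for the length as a representation of $H$.

\begin{thm}[Theorem~\ref{thm:global}]\label{thm:A}
Let $H$ be any subgroup of $\GL_2(K)$, and let $\overline H$ be the closure of its image in $\PGL_2(K)$.
\begin{enumerate}[(i)]
\item If $\overline H$ is cocompact and not discrete, then
\[
\lg_H\pi(V^v)\le4\lg_{\GL_2(K)}\pi(V^v)<\infty .
\]
\item Assume that $K$ is unramified and $p\ge5$. Then $\pi(V^v)$ has infinite length over every other subgroup $H$.
\end{enumerate}
\end{thm}

For example, $\pi(V^v)$ has finite length over $\mat{p^\Z}K01$, and hence so does any model of it over a finite field. Part (ii) shows that the list of groups in (i) is complete, in a setting which contains that of \cite{Ber1} and \cite{Ber2}. It excludes, among others, all cocompact lattices and all groups $\GL_2(K')$ with $\Q_p\subseteq K'\subsetneq K$.

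The next two theorems are local and give more precise information. The first one describes the subrepresentations that appear after restriction.

\begin{thm}[Theorem~\ref{thm:ss}]\label{thm:B}
Let $\pi$ be a supersingular representation of $\GL_2(K)$, and let $a\in K$ with $0<|a|<1$.
\begin{enumerate}[(i)]
\item Every subspace of $\pi$ stable under $\mat{a^\Z}K01$ is stable under $\SL_2(K)$.
\item If $K\ne\Q_p$ and $\pi$ is a constituent of $\pi(V^v)$, the same is true of every subspace stable under the monoid $\mat{a^{\mathbb N}}{\OK}01$.
\end{enumerate}
\end{thm}

Thus, for $K\neq\Q_p$, the representation $\pi(V^v)$ even has finite length over $\mat{p^{\mathbb N}}{\OK}01$ as soon as its constituents are supersingular. By \cite[Theorem~1.1.2 and \S5]{Ber1} they are supersingular when $\overline r$ is generic in the sense of that paper and irreducible at $v$.

The second theorem uses a condition that we call \emph{nondegeneracy} (Definition~\ref{def:nd}). It is modelled on the nonvanishing of Breuil's functor $D_\xi^\vee$ \cite{Bre}, and it holds for principal series and twists of the Steinberg representation.

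\begin{thm}[Theorem~\ref{thm:converse}]\label{thm:C}
Let $\pi$ be a smooth representation of $\GL_2(K)$ of finite length, with a central character and a nondegenerate subquotient. Then $\pi$ has finite length over a subgroup $H$ if and only if $\overline H$ is cocompact and not discrete.
\end{thm}

We prove that $\pi(V^v)$ is nondegenerate when $K$ is unramified and $p\ge5$. In the remaining cases, Theorem~\ref{thm:C} gives the conclusion of Theorem~\ref{thm:A}(ii) whenever $\pi(V^v)$ has an infinite-dimensional constituent that is not supersingular. We do not prove it when there is no such constituent.

\subsection{Outline of the article}

Section~\ref{sec:prelim} sorts the closed subgroups of $\PGL_2(K)$ into five types and states the results that we quote.

Section~\ref{sec:finite} proves Theorem~\ref{thm:B}. The closest earlier results are those of \cite{Pas} on Borel subgroups and their analogue for $\SL_2$ in \cite{Das}. We show that an endomorphism which commutes with an open subgroup of finite index of the Borel subgroup commutes with $\SL_2(K)$. Otherwise its conjugates would allow us to cut vectors along balls of $K$, as one cuts functions in a principal series, and this contradicts supersingularity. The statement on monoids also uses a theorem of Hu on canonical diagrams.

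Section~\ref{sec:infinite} proves Theorem~\ref{thm:C}. For discrete subgroups, the main point is that sufficiently separated translates of a vector are linearly independent, however many there are (Proposition~\ref{prop:sparse}). We then prove a criterion for nondegeneracy, which Section~\ref{sec:global} applies to Shimura curves.

\section{Preliminaries}\label{sec:prelim}

Let $K/\Q_p$ have degree $d$, uniformiser $\varpi$ and residue field $\F_q$. Set $G:=\GL_2(K)$. We denote by $Z$ its centre, by $B$ the upper triangular subgroup, by $I_1\subseteq I$ the usual pro-$p$ Iwahori and Iwahori subgroups, and we put $Z_1:=Z\cap I_1$. We write
\[
u(x):=\mat1x01,\qquad\overline u(x):=\mat10x1,\qquad t(a):=\mat a001,\qquad s:=\mat01{-1}0 ,
\]
and $P(A,W):=\mat AW01$ for subsets $A\subseteq K^\times$ and $W\subseteq K$. For $x\ne0$ we have
\begin{equation}\label{eq:bruhat}
s\,u(x)=\mat{-x}00{-x}\,u(-x^{-1})\,t(x^{-2})\,\overline u(x^{-1}).
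\end{equation}

All representations are smooth and over $\F$. We use two standard facts without further comment. First, the stabiliser of a subspace is closed, so in a representation with a central character the $H$-stable subspaces depend only on $\overline H$. Second, by Clifford theory, an irreducible representation restricted to a normal subgroup of finite index $n$ is semisimple of length at most $n$. In particular, passing to a subgroup of finite index does not affect finiteness of length.

\subsection{Closed subgroups}

\begin{lemma}\label{lem:groups}
Let $\overline H$ be a closed subgroup of $\PGL_2(K)$. After conjugation and passage to a closed subgroup of index at most $2$, one of the following holds:
\begin{enumerate}[(a)]
\item $\overline H\supseteq P(a^\Z,K)$ for some $a$ with $0<|a|<1$;
\item $\overline H$ is compact or contained in $P(\OK^\times,K)$;
\item $\overline H=P(A,W)$, where $A\subseteq K^\times$ is a closed noncompact subgroup and $W\subsetneq K$ is an $A$-stable $\Q_p$-subspace;
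\item $\overline H\subseteq\PGL_2(K')$ for a field $\Q_p\subseteq K'\subsetneq K$;
\item $\overline H$ is discrete.
\end{enumerate}
Case (a) occurs if and only if $\overline H$ is cocompact and not discrete.
\end{lemma}

\begin{proof}
If no element of $\overline H$ is hyperbolic on the Bruhat--Tits tree, then $\overline H$ fixes a point or an end of the tree \cite{Tits}, and we are in case (b). So assume that $t(a)\in\overline H$ with $0<|a|<1$.

Suppose that $\overline H$ preserves a subset of $\mathbb P^1(K)$ with one or two elements. This subset lies in $\{0,\infty\}$, so we may assume $\overline H\subseteq P(K^\times,K)$. If $u(x)t(b)\in\overline H$, then conjugating by $t(a)^n$ and letting $n\to\infty$ gives $t(b)\in\overline H$. Hence $\overline H=P(A,W)$ with $A$ and $W$ closed. Now $W$ is a module over $\Z_p[a^{-1}]$, and this ring contains $\Q_p$. We are therefore in case (a) or (c).

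Suppose finally that there is no such subset and that $\overline H$ is not discrete. Its Lie algebra $\mathfrak h$ is a nonzero $\Q_p$-subalgebra of $\mathfrak{sl}_2(K)$. The minimal polynomials of $a$, $1$, $a^{-1}$ over $\Q_p$ are pairwise coprime, so
\[
\mathfrak h=W_+\mat0100\oplus W_0\mat100{-1}\oplus W_-\mat0010
\]
for $\Q_p$-subspaces of $K$ satisfying $W_+W_-\subseteq W_0$ and $W_0W_\pm\subseteq W_\pm$. If one of them were zero, the normaliser of $K\mathfrak h$ would preserve $\{0\}$, $\{\infty\}$ or $\{0,\infty\}$. So all three are nonzero, and the inclusions show that they have the same dimension. After a diagonal conjugation we have $1\in W_+$, whence $W_-\subseteq W_0\subseteq W_+$. The three spaces thus coincide and form a subfield $K'$. Then $\overline H$ acts $K'$-linearly on $\mathfrak{sl}_2(K')$, so $\overline H\subseteq\PGL_2(K')$. If $K'\ne K$ we are in case (d). If $K'=K$, then $\overline H$ is open and contains $t(a)$, which gives (a).

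Groups of type (a) are cocompact by the Iwasawa decomposition, and they are not discrete. Groups of type (b) preserve a family of spheres or horocycles of the tree, so they are not cocompact. Groups of type (c) or (d) preserve the distance to the convex hull of $W\cup\{\infty\}$ or of $\mathbb P^1(K')$. This distance is unbounded, so they are not cocompact either.
\end{proof}

\subsection{Irreducible representations}

By \cite{BL}, an irreducible representation of $G$ with a central character is a character, a twist of the Steinberg representation, a principal series, or supersingular. Admissibility is not assumed here, nor in the next statement.

\begin{thm}[{\cite[Theorem~1.1]{Pas}}]\label{thm:pas}
Let $\pi$ be an irreducible representation of $G$ with a central character. Then $\pi|_B$ has length $2$ if $\pi$ is a principal series, and is irreducible otherwise.
\end{thm}

Let $P(K^\times,K)$ act on $C_c^\infty(K)$ through its affine action on $K$. Up to a twist, the restriction of the Steinberg representation is $C_c^\infty(K)$, and a principal series contains $C_c^\infty(K)$ with codimension one. The following is well known, cf.\ \cite{Vig}.

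\begin{lemma}\label{lem:Cc}
If $0<|a|<1$, then $C_c^\infty(K)$ is irreducible under $P(a^\Z,K)$.
\end{lemma}

\begin{proof}
A nonzero stable subspace contains a nonzero function supported in some $a^n\OK$. It therefore contains such a function which is invariant under the pro-$p$ group $u(a^n\OK)$. So it contains the characteristic function of $a^n\OK$, and then those of all the balls $x+a^m\OK$.
\end{proof}

The computation in the next lemma is due to Pa\v sk\=unas \cite{Pas}.

\begin{lemma}\label{lem:w}
A supersingular representation contains an $I$-eigenvector $w\ne0$ such that
\begin{equation}\label{eq:w}
\sum_{\lambda\in\F_q}u([\lambda])\,t(\varpi)\,w=0,\qquad w\in\F[u(\OK)]\,t(\varpi^2)\,w .
\end{equation}
\end{lemma}

\begin{proof}
By definition, the representation contains a Serre weight $\sigma$ killed by the Hecke operator $T$ of \cite{BL}. Let $v$ span $\sigma^{I_1}$. If $\dim\sigma>1$, then $Tv=\sum_\lambda u([\lambda])t(\varpi)v$, and we take $w:=v$.

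If $\dim\sigma=1$, we twist so that $\sigma$ is trivial and take $w:=\mat100\varpi v$. This vector is fixed by $I$, and the sum in \eqref{eq:w} is a multiple of $qv=0$. Under $\GL_2(\OK)$ it generates a quotient of $\Ind_I^{\GL_2(\OK)}1=1\oplus\mathrm{St}$, in which the trivial summand maps to $\F\,Tv=0$.

In both cases the first relation holds and $w$ generates a Serre weight $\sigma'$. The relation can be written $w=-\sum_{\lambda\ne0}u([\lambda]/\varpi)w$. Applying $s$ and \eqref{eq:bruhat}, we get $sw\in\F[u(\OK)]t(\varpi^2)w$. Finally, $\F[u(\OK)]sw$ contains a nonzero $u(\OK)$-fixed vector of $\sigma'$, and such a vector is a multiple of $w$.
\end{proof}

\subsection{The Casimir condition}\label{sec:casimir}

Suppose first that $K$ is unramified and $p\ge5$. Let $\Lambda:=\F[\![I_1/Z_1]\!]$, with maximal ideal $\m$. Given a $\Z_p$-basis $\varepsilon_1,\dots,\varepsilon_d$ of $\OK$, set
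\[
X_i:=u(\varepsilon_i)-1,\qquad X_i':=t(\exp(p\varepsilon_i))-1,\qquad X_i'':=\overline u(p\varepsilon_i)-1 .
\]
We recall the following from \cite[\S5.3]{BHHMS1}. The group $I_1/Z_1$ is torsion-free. For any ordering of these $3d$ variables, the ordered monomials form a topological basis of $\Lambda$. If $X_i,X_i',X_i''$ have weights $1,2,1$, then $\m^n$ is topologically spanned by the monomials of weight at least $n$. The ring $\gr_\m\Lambda$ is noetherian and has a two-sided graded ideal $J$ with
\begin{equation}\label{eq:Rbar}
(\gr_\m\Lambda)/J=\F[y_\iota,z_\iota\mid\iota\colon\F_q\hookrightarrow\F]/(y_\iota z_\iota\mid\iota).
\end{equation}
We normalise the $y_\iota$ so that $u(x)-1$ has class $\sum_\iota\iota(\overline x)y_\iota$ in $\m/\m^2$.

Now let $K$ be arbitrary and $p$ odd. An admissible representation $\pi$ of $G$ with a central character satisfies the \emph{Casimir condition} if the graded module of $\pi^\vee$ is killed by a power of Sorgdrager's Casimir ideal, in the sense of \cite[(1.1)]{Zha}. The condition passes to subquotients. We use only the following consequences of it.

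\begin{thm}\label{thm:known}
Suppose that $\pi$ satisfies the Casimir condition.
\begin{enumerate}[(i)]
\item {\rm(\cite{DLLM})} If $\pi$ is defined over a finite field, then it has finite length.
\item {\rm(Hu, \cite[Appendix~A]{Zha})} If $\pi$ is supersingular and $K\ne\Q_p$, then $\pi$ is generated by a Serre weight under the monoid $P(\OK\setminus\{0\},\OK)$.
\item {\rm(\cite[\S2.2]{Zha})} If $K$ is unramified and $p\ge5$, then $\gr_\m\pi^\vee$ is killed by a power of $J$.
\end{enumerate}
\end{thm}

Part (i) is proved over the finite field. It persists over $\F$ because an irreducible admissible representation has a finite-dimensional endomorphism algebra. Hu states (ii) in the form that the canonical diagram of $\pi$ is $(\pi,\pi,\mathrm{id})$. By its definition in \cite{Hu}, the smaller term of that diagram lies in the subspace generated by a Serre weight under the above monoid.

\section{Cocompact subgroups and finite length}\label{sec:finite}

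In this section we prove Theorem~\ref{thm:B} and deduce the upper bound on the length.

\subsection{On the endomorphisms of a supersingular representation}

\begin{prop}\label{prop:end}
Let $\pi$ be supersingular, and let $A\subseteq K^\times$ be an open subgroup of finite index. Then every element of $\cE:=\End_{P(A,K)}(\pi)$ commutes with $\SL_2(K)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:pas}, $\pi|_{P(A,K)}$ is semisimple of finite length, so $\cE$ is a semisimple ring. The finite group $K^\times/A$ acts on $\cE$ by ${}^c\phi:=t(c)\phi\,t(c)^{-1}$.

Let $S\subseteq K$ be finite, and let $h\colon K\setminus S\to\cE$ be locally constant with finite image. We say that $\Phi\in\End_\F(\pi)$ \emph{realises} $h$ if for every $v\in\pi$ there is $\epsilon>0$ such that
\begin{equation}\label{eq:realise}
\Phi\bigl(u(x)t(y)v\bigr)=h(x)\bigl(u(x)t(y)v\bigr)
\end{equation}
for all $x\in K\setminus S$ and $y\in K^\times$ satisfying $|y|\le\epsilon|x-z|$ for every $z\in S$.

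Constant functions are realisable. Sums and products of realisable functions are realisable on the common domain. For products, this is because the right-hand side of \eqref{eq:realise} equals $u(x)t(y)v'$, where $v'=({}^{y^{-1}}h(x))(v)$ stays in a finite set as $x$ and $y$ vary.

\paragraph{Step 1.} For $z\in K$ and $\phi\in\cE$, we show that the function $x\mapsto{}^{(x-z)^2}\phi$ on $K\setminus\{z\}$ is realised by $g^{-1}\phi g$, where $g:=s\,u(-z)$.

Fix $x\ne z$ and put $c:=(x-z)^2$. By \eqref{eq:bruhat},
\[
g\,u(x)t(y)=\beta\,u(x)t(y)\,\overline u\Bigl(\frac y{x-z}\Bigr),\qquad
\beta:=\mat{z-x}00{z-x}u\Bigl(\frac1{z-x}\Bigr)t(c^{-1})u(-x).
\]
Hence $g$ and $\beta$ agree on $u(x)t(y)v'$ for every $v'$ in a given finite set, once $|y/(x-z)|$ is small enough. We apply this to $v$ and to the vectors $({}^b\phi)(v)$ with $b\in K^\times/A$. Since $\phi\beta=\beta\,{}^c\phi$, the vector $\xi:=u(x)t(y)v$ then satisfies
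\[
\phi g\xi=\phi\beta\xi=\beta\,({}^c\phi)\xi=g\,({}^c\phi)\xi .
\]

\paragraph{Step 2.} Let $w$ be as in Lemma~\ref{lem:w}. For a ball $b=x+\varpi^n\OK$, put $w_b:=u(x)t(\varpi^n)w$. We show that if $\Phi$ realises $h$, and $h$ has the constant value $\phi$ on $b\setminus S$, then $\Phi w_b=\phi w_b$.

By \eqref{eq:w}, the $q$ vectors attached to the maximal proper sub-balls of any ball have sum zero. Also, $w_b$ is a linear combination of vectors $w_{b'}$ with $b'\subseteq b$ arbitrarily small. Take the $b'$ so small that the next larger ball $b''$ around each of them lies in $b$ and contains at most one point of $S$. If $b'$ meets $S$, replace $w_{b'}$ by minus the sum of the $q-1$ vectors attached to the other maximal proper sub-balls of $b''$. All the balls now avoid $S$. Subdividing again, we make their radii arbitrarily small compared with their distance to $S$. Then \eqref{eq:realise} with $v=w$ applies to every term.

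\paragraph{Step 3.} We show that ${}^{c^2}\phi=\phi$ for all $c\in K^\times$ and $\phi\in\cE$.

Let $\mathcal J$ be the two-sided ideal generated by the elements ${}^{c^2}\phi-\phi$, and suppose that $\mathcal J\ne0$. Then $\mathcal J\pi$ is nonzero and $B$-stable, so it equals $\pi$. As $\mathcal J$ is generated by a central idempotent, we get $\mathcal J=\cE$.

Let $x\ne x'$ in $K$. The pairs $(h(x),h(x'))$, with $h$ realisable and defined at $x$ and $x'$, form a subring of $\cE\times\cE$ containing the diagonal. The ratio $(x-z)/(x'-z)$ takes every value other than $0$ and $1$. So by Step~1 the subring contains all the pairs $({}^{c^2}\phi,\phi)$. It therefore contains $\mathcal J\times0$, and in particular $(1,0)$.

Thus, for $x\in\varpi\OK$ and $x'\in\OK^\times$, some realisable function equals $1$ near $x$ and $0$ near $x'$. By compactness of $\OK^\times$, a finite product $h_x$ of such functions equals $1$ near $x$ and vanishes on $\OK^\times$ wherever it is defined. By compactness of $\varpi\OK$, a suitable finite expression $h=1-\prod_x(1-h_x)$ equals $1$ on $\varpi\OK$ and $0$ on $\OK^\times$, outside a finite set. Let $\Phi$ realise $h$. Step~2 gives
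\[
0=\Phi\Bigl(\sum_{\lambda\in\F_q}w_{[\lambda]+\varpi\OK}\Bigr)=w_{\varpi\OK},
\]
which contradicts $w\neq0$.

\paragraph{Step 4.} We conclude. By Steps 1 and 3, $s^{-1}\phi s$ realises the constant function $\phi$ on $K^\times$. By Step~2 it agrees with $\phi$ on every $w_b$. The span of the $w_b$ is $B$-stable, so it is all of $\pi$. Hence $\phi$ commutes with $s$ and with $u(K)$, and these generate $\SL_2(K)$.
\end{proof}

\subsection{Finite length}

\begin{thm}\label{thm:ss}
Let $\pi$ be supersingular and let $0<|a|<1$.
\begin{enumerate}[(i)]
\item Every $P(a^\Z,K)$-stable subspace of $\pi$ is stable under $G_a:=Z\SL_2(K)\,t(a)^\Z$.
\item If $K\ne\Q_p$ and $\pi$ satisfies the Casimir condition, the same holds for every subspace stable under the monoid $M:=P(a^{\mathbb N},\OK)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) It suffices to treat the subspace $\tau$ generated by one vector $v$. Choose an open subgroup $A_0\subseteq\OK^\times$ such that $t(A_0)$ fixes $v$. As $t(A_0)$ normalises $P(a^\Z,K)$, the space $\tau$ is stable under $P(A,K)$, where $A:=a^\Z A_0$ is open of finite index in $K^\times$. By semisimplicity, $\tau$ is the image of a $P(A,K)$-endomorphism of $\pi$. Now apply Proposition~\ref{prop:end}.

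(ii) We have $P(\OK\setminus\{0\},\OK)=M\cdot\{t(y)\mid|a|<|y|\le1\}$, and the second factor is compact. So Theorem~\ref{thm:known}(ii) shows that $\pi$ is a finitely generated $\F[M]$-module.

Let $\tau$ be $M$-stable. The spaces $t(a)^{-n}\tau$ for $n\ge0$ are $M$-stable and increasing, and their union $\tau_\infty$ is stable under $P(a^\Z,K)$. By (i) it is stable under $G_a$. This group is normal of finite index in $G$, so $\tau_\infty$ is a direct summand of $\pi|_{G_a}$, and hence is finitely generated over $\F[M]$. Therefore $\tau_\infty=t(a)^{-n}\tau$ for some $n$, and $\tau=t(a)^n\tau_\infty=\tau_\infty$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $\pi$ be a representation of $G$ of finite length with a central character. If $\overline H$ is cocompact and not discrete, then $\lg_H\pi\le4\lg_G\pi$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:groups} we may take $H=P(a^\Z,K)$, and we may assume that $\pi$ is irreducible. If $\pi$ is not supersingular, then $\lg_H\pi\le2$ by Lemma~\ref{lem:Cc}. If it is supersingular, then $\lg_H\pi=\lg_{G_a}\pi\le[G:G_a]\le[K^\times:K^{\times2}]=4$, since $p$ is odd.
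\end{proof}

\section{Nondegeneracy and infinite length}\label{sec:infinite}

We now treat the subgroups of types (b) to (e). Fix a surjective $\Z_p$-linear form $\ell\colon\OK\to\Z_p$, taken to be the trace when $K$ is unramified. Put $L_0:=\ker\ell$ and $L:=L_0[1/p]$. Choose a basis $\varepsilon_1,\dots,\varepsilon_{d-1}$ of $L_0$ and $\varepsilon_d\in\OK$ with $\ell(\varepsilon_d)=1$. Set $X_i:=u(\varepsilon_i)-1$ and $X:=X_d$. As in \cite{Bre}, the space $\pi^{L_0}$ of $u(L_0)$-fixed vectors of a representation $\pi$ carries the operator
\[
\varphi:=\sum_{x\in L_0/pL_0}u(x)\,t(p),\qquad\text{which satisfies}\quad\varphi X=X^p\varphi .
\]

\begin{definition}\label{def:nd}
A representation $\pi$ of $G$ or of $B$ is \emph{nondegenerate} if there is $v\in\pi^{L_0}$ such that $\varphi^n(Xv)\ne0$ for all $n\ge0$.
\end{definition}

The element $t(p)^{-n}\varphi^n=\sum_{x\in p^{-n}L_0/L_0}u(x)$ spans the socle of $\F[p^{-n}L_0/L_0]$. The condition on $v$ therefore says that
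\begin{equation}\label{eq:free}
\text{the vectors }u(x)Xv,\text{ for }x\in L/L_0,\text{ are linearly independent.}
\end{equation}
For instance, $C_c^\infty(K)$ is nondegenerate: take for $v$ the characteristic function of $L_0+p\Z_p\varepsilon_d$.

\subsection{Subgroups which are not cocompact}

\begin{prop}\label{prop:thin}
Let $\pi$ be a nondegenerate representation of $G$ with a central character. If $\overline H$ is of type (b), (c) or (d), then $\pi|_H$ has infinite length.
\end{prop}

\begin{proof}
(b) The spaces $\pi^{u(p^n\OK)}=t(p)^n\pi^{u(\OK)}$ form an increasing chain with union $\pi$. If two consecutive terms were equal, all would be, and $u(K)$ would act trivially. So the chain is strictly increasing. It is stable under $P(\OK^\times,K)$, which settles that case. It also shows that $\pi$ is infinite-dimensional, which settles the compact case.

(c) Every $\Q_p$-hyperplane of $K$ is a multiple of $L$, so after a diagonal conjugation we have $W\subseteq L$. Put $W_0:=W\cap L_0$. Let $v$ satisfy \eqref{eq:free}, and choose $a\in A$ with $|a|<1$ such that $u(a\OK)$ fixes $v$.

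We claim that the vectors $t(a)^ju(x)v$, for $j\in\Z$ and $x\in W/W_0$, are linearly independent. In a nontrivial relation we may assume that the largest $j$ which occurs is $0$. The terms with $j<0$ are fixed by $u(\OK)$, so they are killed by $X$. Applying $X$ to the relation then contradicts \eqref{eq:free}.

Let $A_0:=\{c\in A\cap\OK^\times\mid t(c)v=v\}$. The group $P(a^\Z A_0,W)$ has finite index in $\overline H$ and permutes these vectors. Sending $t(a)^ju(x)v$ to the group element $a^j$ maps their span equivariantly onto the regular representation $\F[a^\Z]$, which has infinite length.

(d) Suppose that $\pi$ has finite length over $\GL_2(K')$. Theorem~\ref{thm:pas} for the field $K'$ shows that it has finite length over $P(K'^\times,K')$. This group is of type (c), a contradiction.
\end{proof}

\subsection{Discrete subgroups}

Put
\[
R_n:=\F[\![u(p^{-n}\OK)]\!]=\F[\![X_1^{1/p^n},\dots,X_d^{1/p^n}]\!],\qquad R:=\bigcup_{n\ge0}R_n .
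\]
Let $\ord$ be the valuation on $\Frac R$ given by the lowest total degree, with $\ord X_i=1$. A smooth representation of $u(K)$ is an $R$-module, and for a vector $v$ we set
\[
\alpha(v):=\inf\{\ord g\mid g\in R,\ gv=0\}.
\]

\begin{lemma}\label{lem:alpha}
Let $\pi$ be a nondegenerate representation of $G$ of finite length with a central character. Then $\pi$ has an irreducible subquotient in which $\alpha(v)>0$ for every $v\ne0$.
\end{lemma}

\begin{proof}
We first show that $\alpha(v)>0$ when $v$ satisfies \eqref{eq:free}. Suppose that $u(p^m\OK)$ fixes $v$, with $m\ge0$, and that a nonzero $g\in R_n$ kills $v$.

Let $\nu$ span the socle of $\F[p^{-n}L_0/L_0]$. Since $X\nu v\ne0$ and $X^{1/p^n}$ is locally nilpotent, the vectors $X^j\nu v$ with $j\in p^{-n}\Z\cap[0,1]$ are linearly independent. The corresponding vectors $X^jv$ are thus a basis of a free $\F[p^{-n}L_0/L_0]$-module, and $\dim R_nv\ge p^{nd}$.

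On the other hand, order the monomials by degree and then lexicographically, and let $X^\gamma$ be the smallest one occurring in $g$. Then $R_nv$ is spanned by the images of the monomials which have all exponents less than $p^m$ and are not divisible by $X^\gamma$. There are at most $p^{nd+m(d-1)}\ord g$ of these. Hence $\alpha(v)\ge p^{-m(d-1)}$.

If $\alpha$ vanishes identically on a subrepresentation and on the quotient, it vanishes identically on the whole representation, as one sees by multiplying annihilators. So $\pi$ has an irreducible subquotient $\tau$ on which $\alpha$ is not identically zero.

The set $\tau_0:=\{v\in\tau\mid\alpha(v)=0\}$ is a proper $R$-submodule, and we check that it is $B$-stable. Conjugation by $t(a)$ does not decrease $\ord$ on $R$ when $a\in\OK$, and it multiplies $\ord$ by $p$ when $a=p$. So every $t(a)$ changes $\ord$ on $R$ by a bounded factor, as required.

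If $\tau$ is not a principal series, then $\tau_0=0$ by Theorem~\ref{thm:pas}. If it is one, then $\tau_0$ meets the irreducible nondegenerate subspace $C_c^\infty(K)$ trivially. Hence $\tau_0\subseteq\tau^{u(K)}=\tau^{\SL_2(K)}=0$.
\end{proof}

The point of the next lemma is that its bound does not depend on the number of terms in the sum.

\begin{lemma}\label{lem:key}
Let $\Sigma$ be a set of $m$ vectors in a smooth representation $\tau$ of $u(K)$. Suppose that $\alpha(w)\ge\alpha_0>0$ for some $w\in\Sigma$. Then the following holds for all sufficiently large $n$. If $(w_i)$ is a finite family in $\Sigma$ in which every element of $\Sigma$ occurs, if $c_i\in\F^\times$, and if the $x_i\in K$ are pairwise incongruent modulo $p^{-n}\OK$, then
\[
\alpha\Bigl(\sum_ic_i\,u(x_i)\,w_i\Bigr)\ge\frac{\alpha_0}{2m}.
\]
\end{lemma}

\begin{proof}
We first note that, for such $x_i$ and for any $g_i\in\Frac R_n$,
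\begin{equation}\label{eq:orth}
\ord\sum_iu(x_i)g_i\le\min_i\ord g_i+dp^{-n}.
\end{equation}
Indeed, for large $n'$ the $u(x_i)$ are part of a basis of $R_{n'}$ over $R_n$. Another basis consists of the monomials $X^\gamma$ with all exponents less than $p^{-n}$. Write the sum as $\sum_\gamma g'_\gamma X^\gamma$. Its valuation is $\min_\gamma(\ord g'_\gamma+|\gamma|)$, because after clearing denominators distinct terms share no monomial. Each $g_i$ is an $R_n$-linear combination of the $g'_\gamma$, so $\min\ord g'_\gamma\le\min\ord g_i$. This gives \eqref{eq:orth}.

Put $\epsilon:=\alpha_0/4m$. Let $(e_w)$ be the standard basis of $R^\Sigma$, and let $\mathcal K$ be the kernel of the map $R^\Sigma\to\tau$ sending $e_w$ to $w$. By smoothness $\mathcal K$ has rank $m$. The determinant of any $m$ elements of $\mathcal K$ annihilates $\Sigma$, so its valuation is at least $\alpha_0$. Choose $m$ elements for which this valuation is within $\epsilon$ of its infimum, and let $\lambda_1,\dots,\lambda_m$ be the dual basis over $\Frac R$. Cramer's rule gives
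\begin{equation}\label{eq:cramer}
\ord\lambda_j(\kappa)\ge-\epsilon\qquad\text{for all }\kappa\in\mathcal K\text{ and all }j .
\end{equation}
The matrix $(\lambda_j(e_w))$ has a determinant of valuation at most $-\alpha_0$. So for some $\lambda=\lambda_j$ we have $\min_w\ord\lambda(e_w)\le-\alpha_0/m$.

Let $n$ be so large that $dp^{-n}\le\epsilon$ and that all $\lambda(e_w)$ lie in $\Frac R_n$. Put $\xi:=\sum_ic_iu(x_i)e_{w_i}$. By \eqref{eq:orth} we have $\ord\lambda(\xi)\le-\alpha_0/m+\epsilon$. If $g\in R$ kills the image of $\xi$ in $\tau$, then $g\xi\in\mathcal K$, and \eqref{eq:cramer} gives $\ord g\ge\alpha_0/m-2\epsilon=\alpha_0/2m$.
\end{proof}

\begin{prop}\label{prop:sparse}
Let $\tau$ be a representation of $G$ with a central character in which $\alpha$ is positive on all nonzero vectors, and let $0\ne v\in\tau$. There is a compact subset $C\subseteq\PGL_2(K)$ with the following property. If $(g_i)$ is a family in $G$ such that the image of $g_i^{-1}g_{i'}$ lies outside $C$ for all $i\ne i'$, then the vectors $g_iv$ are linearly independent.
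\end{prop}

\begin{proof}
By the Iwasawa decomposition, $G=Z\,u(K)\,t(p)^\Z\,C_0$ for a compact set $C_0$. The set $\Sigma_0:=C_0v$ is finite, so it is fixed by some $u(p^m\OK)$. Let $\alpha_0>0$ be the minimum of $\alpha$ on $\Sigma_0$. Choose $k\ge1$ such that
\begin{equation}\label{eq:k}
p^{m-k}<\frac{\alpha_0}{2k|\Sigma_0|},
\end{equation}
and put $C_1:=\bigcup_{0\le j<k}t(p)^{-j}C_0$. The set $C_1v$ has at most $k|\Sigma_0|$ elements. Choose $n$ so that Lemma~\ref{lem:key} holds for every subset of $C_1v$ which meets $\Sigma_0$. Let $C$ be the image of $C_1^{-1}u(p^{-n}\OK)C_1$.

Consider a nonempty finite relation $\sum c_ig_iv=0$ with all $c_i\ne0$. After absorbing central elements into the $c_i$, we have $g_i=u(x_i)t(p)^{-j_i}\kappa_i$ with $\kappa_i\in C_0$. After multiplying on the left by a power of $t(p)$, we have $\min j_i=0$.

Let $y$ be the sum of the terms with $j_i<k$. All the other terms are killed by $X^{p^{m-k}}$, so $\alpha(y)\le p^{m-k}$. By the choice of $C$, the $x_i$ with $j_i<k$ are pairwise incongruent modulo $p^{-n}\OK$. We apply Lemma~\ref{lem:key} to the set of vectors $t(p)^{-j_i}\kappa_iv$ with $j_i<k$, and obtain $\alpha(y)\ge\alpha_0/(2k|\Sigma_0|)$. This contradicts \eqref{eq:k}.
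\end{proof}

\begin{thm}\label{thm:converse}
Let $\pi$ be a representation of $G$ of finite length, with a central character and a nondegenerate subquotient. Then $\pi|_H$ has finite length if and only if $\overline H$ is cocompact and not discrete.
\end{thm}

\begin{proof}
In view of Lemma~\ref{lem:groups}, Corollary~\ref{cor:finite} and Proposition~\ref{prop:thin}, it remains to show that the length is infinite when $\overline H$ is discrete and infinite. Let $\tau$ be a subquotient as in Lemma~\ref{lem:alpha}, let $0\ne v\in\tau$, and let $C$ be as in Proposition~\ref{prop:sparse}.

The group $\overline H$ acts on the barycentric subdivision of the tree with finite stabilisers. Their orders are bounded, since $\PGL_2(K)$ has a torsion-free compact open subgroup. Hence $\overline H$ has a free subgroup of finite index \cite[Theorem~IV.1.6]{DD}. Free groups are residually finite and $\overline H\cap C$ is finite. So there is a free subgroup $\Gamma$ of finite index with $\Gamma\cap C\subseteq\{1\}$.

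Lift the free group $\Gamma$ to $G$. By Proposition~\ref{prop:sparse}, $v$ generates a copy of $\F[\Gamma]$. As $\Gamma$ surjects onto $\Z$, this representation has infinite length.
\end{proof}

\subsection{A criterion for nondegeneracy}

Here we assume that $K$ is unramified and $p\ge5$, and we use the notation of Section~\ref{sec:casimir}.

\begin{thm}\label{thm:criterion}
Let $\Omega\ne0$ be an admissible representation of $G/Z_1$ which is injective as a smooth representation of $I_1/Z_1$. Let $T_1,\dots,T_m$ be commuting locally nilpotent $G$-endomorphisms of $\Omega$, and put $\pi:=\bigcap_i\ker T_i$. If $\gr_\m\pi^\vee$ is killed by a power of $J$, then $\pi$ is nondegenerate.
\end{thm}

The sequences used in the proof are a one-variable version of those by which \cite{BHHMS3} describes the dual of the module $D_A(\pi)$ of \cite{BHHMS2}. The estimate \eqref{eq:degt} corresponds to the continuity of $\psi$ in \cite[\S3.1.2]{BHHMS2}. Step~2 borrows from \cite{AWZ} the idea of producing derivations from large $p$-th powers of group elements.

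\begin{proof}
For $j\in\Z$ put $\Omega_{\le j}:=\Omega[\m^{j+1}]$, which is zero for $j<0$, and put $\pi_{\le j}:=\pi\cap\Omega_{\le j}$. For $v\ne0$ let $\deg v$ be the least $j$ with $v\in\Omega_{\le j}$, and set $\deg0:=-\infty$.

Let $\cS(\Omega)$ be the space of sequences $\mathbf v=(v_j)_{j\in\Z}$ in $\Omega^{L_0}$ such that
\[
Xv_j=v_{j-1}\ \text{ for all }j,\qquad\deg\mathbf v:=\sup_j(\deg v_j-j)<\infty .
\]
Note that $\deg v_j-j$ is nondecreasing in $j$. The termwise action makes $\cS(\Omega)$ a vector space over $\F(\!(X)\!)$, and $\deg X\mathbf v=\deg\mathbf v-1$. We define the subspace $\cS(\pi)$ in the same way.

\paragraph{Step 1.} We show that $\cS(\Omega)\ne0$ and that $\varphi$ acts on it.

Being injective and nonzero, $\Omega$ contains the continuous dual of $\Lambda$, on which $\Lambda$ acts by $(\lambda v)(\mu)=v(\mu\lambda)$. Expand elements of $\Lambda$ in ordered monomials, with $X_1,\dots,X_d$ on the right. Let $v_j$ be the linear form which gives the coefficient of $X^j$, with $v_j=0$ for $j<0$. Then $(v_j)$ is an element of $\cS(\Omega)$ of degree $0$.

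Next we use the relations $X_i^p\,t(p)=t(p)X_i$, \ $X_i'\,t(p)=t(p)X_i'$ and $X_i''\,t(p)=t(p)(X_i'')^p$. For multi-indices $\mathbf a,\mathbf b,\mathbf c,\mathbf e$, where the entries of $\mathbf e$ are less than $p$, they give
\[
X^{p\mathbf a+\mathbf e}(X')^{\mathbf b}(X'')^{\mathbf c}\,t(p)v=X^{\mathbf e}\,t(p)\,X^{\mathbf a}(X')^{\mathbf b}(X'')^{p\mathbf c}v .
\]
This vanishes unless $|\mathbf a|+2|\mathbf b|+p|\mathbf c|\le\deg v$. Hence
\begin{equation}\label{eq:degt}
\deg t(p)v\le p\deg v+d(p-1).
\end{equation}
So for $\mathbf v\in\cS(\Omega)$ there is a unique $\varphi\mathbf v\in\cS(\Omega)$ with $(\varphi\mathbf v)_{pj}=\varphi(v_j)$ for all $j$. The map $\varphi$ is semilinear for $X\mapsto X^p$, it commutes with the $T_i$, and it satisfies
\begin{equation}\label{eq:degphi}
\deg\varphi^n\mathbf v\le p^n(\deg\mathbf v+d).
\end{equation}

\paragraph{Step 2.} We show that $\varphi$ is injective on $\cS(\Omega)$.

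Suppose that $\varphi\mathbf v=0$. Multiplying by a power of $X$, we may assume that $\deg\mathbf v\le0$. Let $\mathcal I$ be the space of functions $g\colon p^{-1}L_0/L_0\to\F$ such that $\sum_xg(x)u(x)v_j=0$ for all $j$. By hypothesis it contains the constant function $1$.

Take $g\in\mathcal I$, $y\in\OK$ and $n\ge0$, and put $a:=1+p^{n+1}y$ and $j:=2p^n-1$. As $a$ is a $p^n$-th power in $1+p\OK$, we have $t(a)-1\in\m^{2p^n}$. Thus $t(a)v_j=v_j$. We also have $X^{2p^n}v_j=0$. For $x\in p^{-1}L_0$ it follows that
\[
t(a)u(x)v_j=u(x)(1+X)^{p^n\ell(pxy)}v_j=u(x)v_j+\ell(pxy)\,u(x)v_{p^n-1}.
\]
Applying $t(a)-1$ to the relation given by $g$, we obtain
\[
\sum_xg(x)\,\ell(pxy)\,u(x)v_{p^n-1}=0 .
\]
Since $n$ is arbitrary, $\mathcal I$ is stable under multiplication by the functions $x\mapsto\ell(pxy)\bmod p$. These separate points, because the trace form of $\F_q$ is nondegenerate. So $\mathcal I$ contains every function, in particular the characteristic function of $0$. Hence $\mathbf v=0$.

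\paragraph{Step 3.} We show that for every $r\ge1$ there is $\mathbf v\in\cS(\Omega)$ with $\deg\mathbf v=0$ and $\deg T_i\mathbf v\le-r$ for all $i$.

Suppose that this fails for some $r$. Then for every nonzero $\mathbf v$ there is an $i$ with $\deg T_i\mathbf v>\deg\mathbf v-r$. Choose $k\ge1$ such that every product of $k$ of the $T_i$ kills the finite-dimensional space $\Omega[\m]$. Such a product maps $\Omega_{\le j}$ into $\Omega_{\le j-1}$ for all $j$.

Fix $\mathbf v\ne0$ and $n$ with $p^n>rk$. By Step~2 we have $\varphi^n\mathbf v\ne0$. So for each $j\ge1$ there is a product $T$ of $kj$ of the $T_i$ such that
\[
\deg\varphi^n\mathbf v-rkj\le\deg T\varphi^n\mathbf v=\deg\varphi^nT\mathbf v\overset{\eqref{eq:degphi}}\le p^n(\deg\mathbf v-j+d).
\]
This is impossible for large $j$.

\paragraph{Step 4.} We show that $\cS(\pi)$ is nonzero and finite-dimensional over $\F(\!(X)\!)$.

For $r\ge1$, each $X_i$ maps $\pi_{\le j}/\pi_{\le j-r}$ to $\pi_{\le j-1}/\pi_{\le j-1-r}$. Let $\cS_r$ be the space of sequences $w_j\in\pi_{\le j}/\pi_{\le j-r}$ such that $Xw_j=w_{j-1}$ and $X_iw_j=0$ for $i<d$. Then
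\[
\varprojlim_r\cS_r=\cS^0:=\{\mathbf v\in\cS(\pi)\mid\deg\mathbf v\le0\},
\]
and the kernel of $\cS_{r+1}\to\cS_r$ is isomorphic to $\cS_1$ by a shift of indices.

Let $\xi_i$ be the class of $X_i$ in $\m/\m^2$. By duality, $\cS_1$ is the dual of the degree zero part of
\[
\Bigl(\gr_\m\pi^\vee\Big/\sum_{i<d}\xi_i\gr_\m\pi^\vee\Bigr)[\xi_d^{-1}].
\]
We claim that this module is finitely generated over $\F[\xi_d^{\pm1}]$. The construction is right exact, so by d\'evissage along the powers of $J$ we may replace $\gr_\m\pi^\vee$ by the ring \eqref{eq:Rbar}. Since $\ell$ is the trace, every $y_\iota$ is congruent to $\xi_d$ modulo $\xi_1,\dots,\xi_{d-1}$. Inverting $\xi_d$ then kills every $z_\iota$, which proves the claim.

So all the $\cS_r$ are finite-dimensional over $\F$. The module $\cS^0$ is $X$-adically separated and $\cS^0/X\cS^0$ embeds into $\cS_1$. Hence $\cS^0$ is finitely generated over $\F[\![X]\!]$, and $\cS(\pi)=\cS^0[1/X]$ is finite-dimensional.

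The submodule $\sum_iT_i\Omega^\vee\subseteq\Omega^\vee$ is the annihilator of $\pi$. We apply to it the Artin--Rees property of $\Lambda$ \cite{LvO} and dualise. This gives $c\ge0$ such that, for all $j\in\Z$ and $v\in\Omega$,
\[
T_iv\in\Omega_{\le j}\text{ for all }i\quad\Longrightarrow\quad v\in\pi+\Omega_{\le j+c}.
\]
Take $\mathbf v$ as in Step~3, with $r+c$ in place of $r$. Then each $v_j$ is congruent modulo $\Omega_{\le j-r}$ to some $w_j\in\pi_{\le j}$. The $w_j$ define an element of $\cS_r$, and its image in $\cS_1$ is nonzero because $\deg\mathbf v=0$. Thus $\cS_r\to\cS_1$ is nonzero for every $r$. As the $\cS_r$ are finite-dimensional, the map $\varprojlim_r\cS_r\to\cS_1$ is nonzero too. Hence $\cS(\pi)\ne0$.

\paragraph{Step 5.} We conclude. The $\F(\!(X)\!)$-spans of the sets $\varphi^n\cS(\pi)$ decrease, and they are nonzero by Step~2. By Step~4 they stabilise to a subspace $\cS'\ne0$, and $\varphi$ sends a basis of $\cS'$ to a basis of $\cS'$.

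Put $\val\mathbf v:=\min\{j\mid v_j\ne0\}$. This defines a norm on the $\F(\!(X)\!)$-vector space $\cS'$. All norms on this finite-dimensional space are equivalent. So there is $c'\ge0$ with $\val\varphi\mathbf v\le p\val\mathbf v+c'$ for all $\mathbf v\in\cS'$.

Fix $0\ne\mathbf v\in\cS'$ and an integer $j\ge\val\mathbf v+c'$. Then $\val\varphi^n\mathbf v\le p^nj$ for all $n$. In a sequence belonging to $\cS(\pi)$, every term after a nonzero term is nonzero. Therefore
\[
\varphi^n(Xv_{j+1})=\varphi^n(v_j)=(\varphi^n\mathbf v)_{p^nj}\ne0\qquad\text{for all }n\ge0,
\]
and $\pi$ is nondegenerate.
\end{proof}

\section{Global results}\label{sec:global}

We return to the setting of the introduction. Let $\m_{\overline r}$ be the maximal ideal attached to $\overline r$ in the algebra of Hecke operators at the good places, and put
\[
\widetilde H:=\varinjlim_{V_v}H^1_{\text{\'et}}(X_{V^vV_v}\times_F\overline F,\F)_{\m_{\overline r}} .
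\]
If $D=\mathrm M_2(\Q)$ we use the open modular curves, which have the same localised cohomology. We need two known facts.
\begin{enumerate}[(1)]
\item As $\overline r$ is irreducible, the groups $H^0$ and $H^2$ vanish at every level after localisation at $\m_{\overline r}$, and $\widetilde H[\m_{\overline r}]\cong\overline r\otimes_\F\pi(V^v)$; see \cite[\S4]{BDJ}.
\item The representation $\widetilde H[\m_{\overline r}]$ has a central character and satisfies the Casimir condition. This is due to Sorgdrager \cite[proof of Theorem~5.3.1]{Sor}, and we use it in the form recorded in \cite[\S1]{DLLM}.
\end{enumerate}

\begin{newthm}\label{thm:global}
Let $H$ be a subgroup of $\GL_2(K)$.
\begin{enumerate}[(i)]
\item If $\overline H$ is cocompact and not discrete, then $\lg_H\pi(V^v)\le4\lg_G\pi(V^v)<\infty$.
\item If $K$ is unramified and $p\ge5$, then $\pi(V^v)$ is nondegenerate, and it has infinite length over all other subgroups $H$.
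\item If $K\ne\Q_p$, then $\pi(V^v)$ has finite length over the monoid $P(p^{\mathbb N},\OK)$ if and only if all its infinite-dimensional constituents are supersingular.
\end{enumerate}
\end{newthm}

\begin{proof}
(i) The representation $\pi(V^v)$ is defined over a finite field. By (1) and (2) it satisfies the Casimir condition. So it has finite length by Theorem~\ref{thm:known}(i), and Corollary~\ref{cor:finite} applies.

(ii) The Fuchsian groups which uniformise the components of $X_{V^vI_1}$ embed into $I_1/Z_1$, so they are torsion-free. The tower of the $X_{V^vV_v}$ over $X_{V^vI_1}$ is therefore \'etale and Galois. Its group is $I_1/Z'$, where $Z'$ is the closure of $F^\times\cap V^vI_1$ in $Z_1$. By (1), the localised Hochschild--Serre spectral sequence gives
\[
H^i(I_1/Z',\widetilde H)\cong H^{i+1}_{\text{\'et}}(X_{V^vI_1}\times_F\overline F,\F)_{\m_{\overline r}} .
\]
For $i=0$ this shows that $\widetilde H$ is admissible. For $i=1$ it gives $H^1(I_1/Z',\widetilde H)=0$, so $\widetilde H$ is injective over the pro-$p$ group $I_1/Z'$. Hence $\Omega:=\widetilde H^{Z_1}$ is admissible and injective over $I_1/Z_1$.

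A smooth $\F$-valued character is trivial on $Z_1$, so by (1) and (2) we have
\[
\Omega[\m_{\overline r}]=\widetilde H[\m_{\overline r}]\cong\pi(V^v)^{\oplus2}.
\]
As $\Omega^\vee$ is noetherian, this space is the common kernel of finitely many elements of $\m_{\overline r}$. They commute and act locally nilpotently. By Theorems~\ref{thm:known}(iii) and~\ref{thm:criterion}, $\pi(V^v)^{\oplus2}$ is nondegenerate. One of the two components of a vector as in Definition~\ref{def:nd} then shows that $\pi(V^v)$ is nondegenerate. We conclude by Theorem~\ref{thm:converse}.

(iii) By Theorem~\ref{thm:ss}(ii), a supersingular constituent has length at most $4$ over the monoid. Any other infinite-dimensional constituent contains a twist of $C_c^\infty(K)$. In that space, the functions supported in $p^{-n}\OK$, for $n\ge0$, form an infinite chain of stable subspaces.
\end{proof}

\begin{thebibliography}{99}
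\bibitem{AWZ} K.~Ardakov, F.~Wei, J.~J.~Zhang, \emph{Reflexive ideals in Iwasawa algebras}, Adv. Math. 218 (2008).
\bibitem{BL} L.~Barthel, R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. 75 (1994).
\bibitem{Ber1} L.~Bertoletti, \emph{Finite length for unramified $\GL_2$: beyond multiplicity one}, arXiv:2505.20134.
\bibitem{Ber2} L.~Bertoletti, \emph{Finite length for unramified $\GL_2$: beyond multiplicity one, non-semisimple case}, arXiv:2607.23129.
\bibitem{Bre} C.~Breuil, \emph{Induction parabolique et $(\varphi,\Gamma)$-modules}, Algebra Number Theory 9 (2015).
\bibitem{BHHMS1} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. 234 (2023).
\bibitem{BHHMS2} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Conjectures and results on modular representations of $\GL_n(K)$ for a $p$-adic field $K$}, Mem. Amer. Math. Soc. 315 (2025).
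\bibitem{BHHMS3} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Multivariable $(\varphi,\OK^\times)$-modules and local-global compatibility}, arXiv:2211.00438.
\bibitem{BHHMS4} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Finite length for unramified $\GL_2$}, arXiv:2501.03644.
\bibitem{BDJ} K.~Buzzard, F.~Diamond, F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. 155 (2010).
\bibitem{Das} A.~Das, \emph{A restriction problem for mod-$p$ representations of $\SL_2(F)$}, arXiv:2412.11751.
\bibitem{DD} W.~Dicks, M.~J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.
\bibitem{DLLM} A.~Dotto, D.~Le, B.~V.~Le Hung, S.~Morra, \emph{A note on finite length for $\GL_2$}, arXiv:2611.20896.
\bibitem{Hu} Y.~Hu, \emph{Diagrammes canoniques et repr\'esentations modulo $p$ de $\GL_2(F)$}, J. Inst. Math. Jussieu 11 (2012).
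\bibitem{LvO} H.~Li, F.~van Oystaeyen, \emph{Zariskian filtrations}, Kluwer, 1996.
\bibitem{Pas} V.~Pa\v sk\=unas, \emph{On the restriction of representations of $\GL_2(F)$ to a Borel subgroup}, Compos. Math. 143 (2007).
\bibitem{Sor} R.~Sorgdrager, \emph{Gelfand--Kirillov dimensions and the $p$-adic Langlands program}, PhD thesis, 2026.
\bibitem{Tits} J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, in: Essays on topology and related topics, Springer, 1970.
\bibitem{Vig} M.-F.~Vign\'eras, \emph{S\'erie principale modulo $p$ de groupes r\'eductifs $p$-adiques}, Geom. Funct. Anal. 17 (2008).
\bibitem{Zha} J.~Zhao, \emph{Ramified tori and Gelfand--Kirillov dimension of mod $p$ representations}, with an appendix by Y.~Hu, arXiv:2611.04350.
\end{thebibliography}

\end{document}
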